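\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\diag}{diag}
\newcommand{\En}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cs}{\cos_{\pi}}

\title{No Zig-Zag Product for High Dimensional Expanders}
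\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The zig-zag product lowers the degree of an arbitrary expander graph to a constant, by a local rule and at a small cost in expansion. It has been an open question whether high dimensional expanders (HDXs) admit such a degree reduction. We show that they do not, in any dimension $k\ge 2$.

For every $\Delta$ we exhibit a bounded degree family of Ramanujan complexes $X$ with the following property. Let $Y$ be any HDX of degree at most $\Delta$ whose links have second eigenvalue at most $\lambda<\frac12$. Then under every map from $Y$ to $X$, the endpoints of a random edge land as far apart, up to a constant factor, as two independent vertices. In particular, $Y$ cannot be obtained by replacing the vertices of $X$ with clouds and connecting nearby clouds. The threshold $\frac12$ is sharp. In dimension two we also show, using random local lifts, that an operation that commutes with covers can lower the degree by at most a constant factor.

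The obstruction is arithmetic. A link with few vertices cannot distinguish a building of large characteristic from one of characteristic zero, and in characteristic zero the trickling down theorem holds with no loss for maps into the building.
\end{abstract}

\section{Introduction}\label{sec:intro}

Expander graphs owe much of their usefulness to the ease with which they can be modified. Powering improves expansion and raises the degree, and the replacement and zig-zag products \cite{RVW02} bring the degree back down to a constant. These products accept every expander as input, and they are local: each vertex becomes a cloud, and each new edge stays inside a cloud or follows an old edge. Alternating the two steps gives an elementary construction of expanders. The same pattern drives Reingold's connectivity algorithm \cite{Rei08} and Dinur's proof of the PCP theorem \cite{Din07}.

High dimensional expanders (HDXs) are simplicial complexes whose links are expanders. They underlie sparse agreement tests \cite{DK17} and short PCPs \cite{BMVY25}. The standard bounded degree examples come from groups \cite{LSV05,KO18}, and one would like to have operations on them comparable to those on graphs. Liu, Mohanty and Yang \cite{LMY20} asked for high dimensional analogues of the replacement and zig-zag products. Ben Yaacov, Dikstein and Maor \cite{BDM24} singled out the existence of a zig-zag type algorithm as an important open question, and supplied half of one. Their \emph{local lift} doubles the number of vertices of an HDX and essentially keeps its expansion, but it also doubles the vertex degree. A degree reduction step would close the loop.

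In this work we prove that a general degree reduction step does not exist. Our argument makes no assumption on how the output is computed, on its size, or on the gadgets placed in the clouds. It uses only that the output is an HDX of small degree and that its edges are short when measured in the input.

\subsection{Preliminaries on High Dimensional Expanders}

All complexes are pure, and they are finite unless they are universal covers. We write $X(i)$ for the faces of dimension $i$. A complex carries a positive probability distribution on its top faces, uniform unless stated otherwise, which induces distributions on all lower faces and on the links $X_\sigma$. The \emph{degree} of $X$ is the largest number of neighbors of a vertex, and $\dist_X$ is the distance in its underlying graph.

\begin{definition}[High dimensional expander]
A connected complex $X$ of dimension $k\ge2$ is a \emph{$\lambda$-HDX} if for every face $\sigma$ with $0\le\dim\sigma\le k-2$, the random walk on the underlying graph of $X_\sigma$ has second eigenvalue at most $\lambda$. It is \emph{two sided} if these walks also have no eigenvalue below $-\lambda$.
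\end{definition}

It is common to impose the same bounds on the underlying graph of $X$ itself. The inputs we construct satisfy this, and we do not ask it of the outputs. Throughout, $\lambda\geq 0$.

\begin{definition}[Local operation]\label{def:local}
An operation $X\mapsto Y$ on complexes is \emph{local} if each output comes with a map $\phi:Y(0)\to X(0)$ such that
\begin{enumerate}
\item $\dist_X(\phi(u),\phi(v))\le r$ for every edge $uv$ of $Y$, and
\item for every $x\in X(0)$, the measure of $\phi^{-1}(x)$ is at most $K$ times the measure of $x$.
\end{enumerate}
The constants $r,K$ may depend on the degree and dimension of $X$, but not on its size.
\end{definition}

The set $\phi^{-1}(x)$ is the cloud of $x$. The zig-zag and replacement products, powering, tensoring with a fixed complex, taking covers and taking local lifts are all local in this sense.

\subsection{Our Results}

Our main theorem concerns arbitrary maps between two HDXs. We call $\phi:Y(0)\to X(0)$ \emph{spread} if the preimage of every set of at most $\sqrt{|X(0)|}$ vertices has measure at most $\frac12$.

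\begin{theorem}[See Theorem~\ref{thm:precise} for a more precise statement]\label{thm:main}
For all integers $k,\Delta\ge2$ and every $\eps>0$ there is an infinite family of $k$-dimensional two sided $\eps$-HDXs of bounded degree, and a constant $C$, with the following properties. Let $X$ belong to the family, let $Y$ be a $\lambda$-HDX of degree at most $\Delta$ with $\lambda<\frac12$, and let $\phi:Y(0)\to X(0)$ be any map.
\begin{enumerate}
\item We have
\[
\E_{u,v\in Y(0)}\dist_X(\phi(u),\phi(v))^2\;\le\;\frac{C}{1-2\lambda}\;\E_{uv\in Y(1)}\dist_X(\phi(u),\phi(v))^2 .
\]
\item For every $\delta>0$ there is $c>0$, independent of $X,Y,\phi$, such that if $\phi$ is spread then at least a $\frac{1-2\lambda}{2-2\lambda}-\delta$ fraction of the edges of $Y$ are sent to pairs at distance at least $c\log|X(0)|$.
\end{enumerate}
\end{theorem}

The complex $Y$ may have any dimension at least two, any size and any weights. The complexes $X$ are skeleta of Ramanujan complexes over a large prime field, and their diameter is $O(\log|X(0)|)$. So for small $\lambda$, almost half of the edges of $Y$ must be stretched to a constant fraction of the diameter. In the zig-zag product of graphs, by contrast, every edge has length one.

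\begin{corollary}[No degree reduction]\label{cor:main}
Let $k\ge 2$ and $0<\lambda<\frac12$.
\begin{enumerate}
\item For no $\eps>0$ and $\Delta$ is there a local operation that turns every $k$-dimensional two sided $\eps$-HDX into a $\lambda$-HDX of degree at most $\Delta$.
\item For infinitely many $D$, no local operation turns every $k$-dimensional $\lambda$-HDX of degree $D$ into a $k$-dimensional $\lambda$-HDX of degree less than $D$. The same holds for two sided HDXs.
\end{enumerate}
\end{corollary}

Theorem~\ref{thm:main} gives no useful bound on the degree of $X$ in terms of $\Delta$. In dimension two we get the optimal, linear, dependence for operations that share one more feature with the zig-zag product. Say that an operation \emph{commutes with covers} if its output $Y$ comes with a continuous map to the input $X$, and its output on a finite cover of $X$ is the pullback of that cover to $Y$. (Auxiliary labels, such as a rotation map, are pulled back along with $X$.)

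\begin{theorem}\label{thm:linear}
For every $\eps>0$ and $\lambda<\frac12$ there is $c>0$ such that the following holds for all large $D$. There is a $2$-dimensional $\eps$-HDX $X$ of degree at most $D$, with connected finite covers of unbounded size, such that every continuous map to $X$ from a $\lambda$-HDX of degree at most $cD$ is trivial on fundamental groups.

Consequently, no operation that commutes with covers turns every $2$-dimensional $\eps$-HDX of degree at most $D$ into a $\lambda$-HDX of degree at most $cD$.
\end{theorem}

For comparison, the recursion of \cite{RVW02} lowers the degree from $D$ to $\sqrt D$.

We stress what these results leave open. They concern operations that, like the zig-zag product, accept every input of the given degree and expansion. They do not exclude recursions that work only for specially structured complexes. Also, the question in \cite{BDM24} asks for an algorithm that adds vertices while keeping the bounds on degree and expansion. We rule out the zig-zag route to such an algorithm, which is to grow and then apply a general degree reduction. We do not rule out an algorithm that never needs to lower the degree.

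\subsection{Comparing to Product Constructions}

Several combinatorial constructions reach $\lambda=\frac12$ and stop there \cite{CLP20,LMY20,Gol21}. An example of this type shows that our results fail at $\lambda=\frac12$.

Given a regular complex $X$, let $G$ be the cubic graph obtained as the replacement product of its underlying graph with a cycle. Let $Y$ have vertex set $V(G)\times\{1,2,3\}$, and a triangle $\{(x_1,1),(x_2,2),(x_3,3)\}$ whenever the set $\{x_1,x_2,x_3\}$ is an edge of $G$. Every link of $Y$ consists of three paths of length three with common endpoints, and its eigenvalues are $\pm1$ and $\pm\frac12$. Thus $Y$ is a $\frac12$-HDX of degree $8$. The operation $X\mapsto Y$ is local and commutes with covers.

Golowich \cite{Gol21} gave reasoning which suggests that products of a graph with a fixed complex cannot do better. In our setting the input is already an excellent HDX, so there is no shortage of good links to start from. Nevertheless, lowering the degree locally forces the links back to $\frac12$.

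\subsection{The Obstruction}

Let us explain the proof for $k=2$. Oppenheim's trickling down theorem \cite{Opp18} says that if the links of $Y$ have second eigenvalue $\lambda<\frac12$, then real functions on $Y$ satisfy a Poincar\'e inequality. There is a version for maps into any nonpositively curved space $Z$, provided that the links expand \emph{with respect to $Z$}. We take $Z$ to be the cone over $X$, so that its Poincar\'e inequality is the first item of Theorem~\ref{thm:main}.

Locally, $X$ is a cone over the incidence graph of the projective plane over $\F_p$. Good expanders can expand badly with respect to this cone. The incidence graph itself has second eigenvalue about $p^{-1/2}$, but inside its own cone every edge subtends an angle of $\pi/3$, so its nonlinear eigenvalue is at least $\cos(\pi/3)=\frac12$.

The main observation is that this cannot happen to a \emph{small} graph. A link of $Y$ has at most $\Delta$ vertices, so it sees at most $\Delta$ points and $\Delta$ lines. When $p$ is large, the same configuration exists in the complex projective plane. The cone over the complex plane is a limit of Riemannian manifolds of nonpositive curvature, and for those the linear and nonlinear eigenvalues coincide.

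It remains to deal with the apex of the cone over $X$. Here we use that $X$ has no short noncontractible loops, so that $\Delta$ points of $X$ can be lifted to the building without changing their small distances. We then reduce the inequality at the apex to an inequality in the building.

For Theorem~\ref{thm:linear} we replace the projective planes by random lifts of them. Small subgraphs of a random lift are almost forests, and trees take over the role of the complex plane.

\subsection{Related Work}

\paragraph{Combinatorial constructions.} Bounded degree complexes with weaker forms of expansion were built in \cite{Con19,CLP20,LMY20,Gol21}. Karni and Kaufman \cite{KK20} use the zig-zag product of graphs to analyze random walks on certain $2$-dimensional complexes. Elementary HDXs with arbitrarily small $\lambda$ and subpolynomial degree appear in \cite{DLW25,HR26}. The complexes in Theorem~\ref{thm:linear} come from the local lifts of \cite{BDM24}, with Latin squares in place of signings, and their analysis uses a lemma of Bilu and Linial \cite{BL06}.

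\paragraph{Nonlinear spectral gaps.} The use of nonlinear eigenvalues of links to obtain fixed points is due to Wang \cite{Wan00}, Gromov \cite{Gro03}, and Izeki and Nayatani \cite{IN05}. They showed that there is no loss for nonpositively curved manifolds, for their limits, and for trees. For thick buildings of type $\tilde A_2$ there is a loss in general, and it is estimated in \cite{IN05,IKN12}. What is new here is that the loss vanishes when the characteristic is large compared to the size of the graph, and that this passes to cones over finite quotients. Transferring small configurations from $\F_p$ to $\C$ is a familiar idea in additive combinatorics, see \cite{Gro14}.

Cones over expanders were used as targets by Kondo \cite{Kon12} and by Mendel and Naor \cite{MN15}. The latter constructed a particular family of graphs that are expanders with respect to random regular graphs. The first item of Theorem~\ref{thm:main} is an inequality of that kind, which holds for every HDX of small degree. From \cite{MN15}, which builds on \cite{ALN12}, we also take the idea of treating small subgraphs of a random graph by random spanning forests.

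\subsection{Open Questions}

\paragraph{Quantitative bounds.} Does Theorem~\ref{thm:main} hold with the degree of $X$ polynomial in $\Delta$? Does Theorem~\ref{thm:linear} extend to inputs of higher dimension?

\paragraph{Growth at fixed degree.} Is there a local operation that adds vertices to every HDX of a given degree and expansion, and increases neither parameter?

\paragraph{Other notions of expansion.} Can the degree of a cosystolic expander be lowered locally, with a loss that does not depend on the original degree?

\subsubsection*{Organization of This Paper}
Section~\ref{sec:prelim} collects the known results that we use. In Section~\ref{sec:tame} we define tame spaces and prove their basic properties. Section~\ref{sec:buildings} shows that buildings of large characteristic are tame. Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:linear} in Section~\ref{sec:lifts}.

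\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs}

A \emph{weighted graph} $L$ is a finite graph without isolated vertices, with a positive probability distribution on its edges. We write $\E_{uv}$ for the expectation over a randomly oriented random edge, $\E_u$ for the expectation over its first endpoint, and $\E_{u,v}$ for two independent such vertices. Let $\lambda(L)$ be the second eigenvalue of the random walk on $L$, replaced by $0$ if it is negative. Thus
\begin{equation}\label{eq:linear}
\E_{uv}h(u)h(v)\le\lambda(L)\,\E_u h(u)^2\qquad\text{whenever }\E_u h(u)=0 .
\end{equation}
When a complex appears in place of a graph, we mean its weighted underlying graph. The next two results are needed only in Section~\ref{sec:lifts}.

\begin{lemma}[{\cite[Lemma 3.3]{BL06}}]\label{lem:BL}
Let $A$ be a real symmetric matrix with zero diagonal whose rows have $\ell_1$ norm at most $d$, and let $0<\alpha\le d$. If $|\mathbf 1_S^{\top}A\mathbf 1_T|\le\alpha\sqrt{|S||T|}$ for all disjoint $S,T$, then $\|A\|=O(\alpha(1+\log(d/\alpha)))$.
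\end{lemma}

\begin{lemma}[\cite{Edm71}]\label{lem:edmonds}
The convex hull of the indicator vectors of the forests in a graph is the set of nonnegative edge weightings in which every nonempty vertex set $S$ spans total weight at most $|S|-1$.
\end{lemma}

\subsection{Hadamard Spaces}

A \emph{Hadamard space} is a complete CAT(0) metric space. It is \emph{proper} if its closed balls are compact. The following facts can be found in \cite[Chapters II.1--II.3]{BH99}.

\begin{fact}\label{fact:had}
Let $Z$ be a Hadamard space.
\begin{enumerate}
\item If $(x_t)_{t\in[0,1]}$ is a constant speed geodesic and $z\in Z$, then
\[d(x_t,z)^2\le(1-t)\,d(x_0,z)^2+t\,d(x_1,z)^2-t(1-t)\,d(x_0,x_1)^2 .\]
If $(y_t)$ is another such geodesic and $y_0=x_0$, then $d(x_t,y_t)\le t\,d(x_1,y_1)$.
\item Closed balls are convex, and the nearest point projection to a closed convex set is $1$-Lipschitz.
\item Let $x,y\ne w$, and let $\angle_w(x,y)$ be the Alexandrov angle. If $x',y'$ lie on $[w,x],[w,y]$ at distances $sa,sb$ from $w$, then
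\[d(x',y')^2\ge s^2\bigl(a^2+b^2-2ab\cos\angle_w(x,y)\bigr),\]
and the two sides differ by $o(s^2)$ as $s\to0$.
\item If $w$ moves towards $y$ at unit speed, the right derivative of $d(x,w)$ is $-\cos\angle_w(x,y)$.
\end{enumerate}
\end{fact}

Write $\cs(x)=\cos(\min\{\pi,x\})$ for $x\ge0$. This function is nonincreasing and continuously differentiable. The \emph{cone} over a metric space $Q$ is the set $\Cone(Q)=[0,\infty)\times Q$, with $\{0\}\times Q$ collapsed to a point called the apex, and with the metric
\[d\bigl((r,\theta),(r',\theta')\bigr)^2=r^2+r'^2-2rr'\cs d(\theta,\theta').\]

\begin{fact}[{\cite[II.3.14, II.4.1, II.4.16]{BH99}}]\label{fact:cone}
Let $Q$ be a compact, connected, locally CAT(0) length space. Its universal cover is a proper Hadamard space. If all noncontractible loops in $Q$ have length at least $2\pi$, then $Q$ is CAT(1), and $\Cone(Q)$ is a Hadamard space.
\end{fact}

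\subsection{Buildings}

Let $F$ be a field. Consider pairs $a=(\alpha,A)$, where $\alpha\in\R_{\ge0}^{n-1}$ and $A=(A_1\subset\dots\subset A_{n-1})$ is a full flag in $F^n$. For $a=(\alpha,A)$ and $b=(\beta,B)$ put
\begin{equation}\label{eq:T}
\langle a,b\rangle=\sum_{i,j}\alpha_i\beta_j\Bigl(\dim(A_i\cap B_j)-\frac{ij}{n}\Bigr),\qquad
d(a,b)^2=\langle a,a\rangle+\langle b,b\rangle-2\langle a,b\rangle .
\end{equation}
Identifying pairs at distance zero gives a space $T_n(F)$. It is the cone over the spherical building of $F^n$. Concretely, any two flags have a common adapted basis. If $A_i$ is spanned by the basis vectors indexed by $I_i$, then $a$ has coordinates $\sum_i\alpha_i(\mathbf 1_{I_i}-\frac in\mathbf 1)\in\R^n$, and \eqref{eq:T} is the Euclidean distance in these coordinates. For $n=2$ the space is a star, with one ray for each line in $F^2$.

\begin{fact}[{see \cite{AB08,BH99}}]\label{fact:building}
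The space $T_n(F)$ is a Hadamard space. Let $K$ be a nonarchimedean local field with residue field $\F_q$. The Bruhat--Tits building $\B_n(K)$ of $PGL_n(K)$ is an $(n-1)$-dimensional complex with an invariant piecewise Euclidean metric $d$. This metric makes it a proper Hadamard space, in which every point has a neighborhood isometric to a closed ball of $T_n(\F_q)$. On vertices, $d$ is within a constant factor of the graph distance.
\end{fact}

For a quotient $X$ of the building by a freely acting group, $\sys(X)$ is the length of the shortest noncontractible loop in the metric $d$.

\begin{theorem}[{\cite{LSV05,LM07}, see \cite[Theorem 1.1]{EGL15}}]\label{thm:LSV}
For every $n\ge3$ and odd prime $p$ there are infinitely many finite simplicial complexes $X=\Gamma\backslash\B_n(\F_p((t)))$, with $\Gamma\le PGL_n(\F_p((t)))$, whose injectivity radius is $\Omega_{n,p}(\log|X(0)|)$. In particular, $\sys(X)=\Omega_{n,p}(\log|X(0)|)$.
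\end{theorem}

We discard the finitely many complexes for which the injectivity radius is less than $2$ or the action is not free. The one-dimensional links of $X$ are complete bipartite graphs or incidence graphs of the projective plane over $\F_p$. By trickling down \cite{Opp18}, for $p>(n+1)^2$ all links, and $X$ itself, have second eigenvalue at most $1/(\sqrt p-n)$. The walk on a $j$-dimensional complex has no eigenvalue below $-1/j$. Hence, as observed in \cite{DK17}, if $n\ge k+1/\eps$ and $p$ is large then the $k$-skeleton of $X$, with the induced weights, is a two sided $\eps$-HDX. Its vertex measure is uniform, and its degree depends only on $n$ and $p$.

\section{Tame Spaces}\label{sec:tame}

Let $L$ be a weighted graph, $Z$ a Hadamard space and $f:L\to Z$ a map on the vertices. Put
\[\En(f)=\E_{uv}d(f(u),f(v))^2,\qquad \Var(f)=\min_{z\in Z}\E_u d(f(u),z)^2 .\]
The minimum is attained at a unique point, the \emph{barycenter} of $f$. By Fact~\ref{fact:had}(2), it lies in every closed convex set that contains the image of $f$. Following Wang \cite{Wan00}, let $\lambda(L,Z)$ be the least $\lambda\ge0$ such that
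\[\En(f)\ge2(1-\lambda)\Var(f)\qquad\text{for all }f:L\to Z .\]
For Euclidean spaces, $\lambda(L,\R^m)=\lambda(L)$.

\begin{definition}[Tame space]
A Hadamard space $Z$ is \emph{$(\Delta,\eta)$-tame} if $\lambda(L,Z)\le\lambda(L)+\eta$ for every weighted graph $L$ with at most $\Delta$ vertices. It is \emph{$\Delta$-tame} if this holds with $\eta=0$.
\end{definition}

Tameness is preserved by rescaling and by passing to closed convex subsets. It is also preserved by taking the product with $\R$, since both $\En$ and $\Var$ are additive over products.

\subsection{Tameness Is Local}

\begin{lemma}\label{lem:local}
Call $z\in Z$ \emph{good} if for every $\delta>0$, some neighborhood of $z$ is $(1+\delta)$-bi-Lipschitz equivalent to a $(\Delta,\eta)$-tame space. If $L$ has at most $\Delta$ vertices and the barycenter of $f:L\to Z$ is good, then $\En(f)\ge2(1-\lambda(L)-\eta)\Var(f)$. In particular, if all points are good then $Z$ is $(\Delta,\eta)$-tame.
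\end{lemma}

\begin{proof}
Let $b$ be the barycenter, and let $f_s(u)$ be the point at fraction $s$ of the way from $b$ to $f(u)$. By Fact~\ref{fact:had}(1), $\En(f_s)\le s^2\En(f)$. For every $z\in Z$, the triangle inequality in $L^2$ gives
\[\|d(f,b)\|_2\le\|d(f,z)\|_2\le(1-s)\|d(f,b)\|_2+\|d(f_s,z)\|_2 ,\]
so $\Var(f_s)\ge s^2\Var(f)$. For small $s$ the image of $f_s$ lies in the given neighborhood of $b$. The required inequality therefore holds for $f_s$, and hence for $f$, up to a factor of $(1+\delta)^4$. Let $\delta\to0$.
\end{proof}

\subsection{Trickling Down}

The second item of the next theorem is due to Izeki and Nayatani \cite{IN05}, following \cite{Wan00,Gro03}. For $Z=\R$ the first item is Oppenheim's theorem \cite{Opp18}. We give a short proof of both, since we need the sharp constant.

\begin{theorem}\label{thm:trickle}
Let $Y$ be a connected complex of dimension at least two and let $Z$ be a Hadamard space. Suppose that $\lambda(Y_v,Z)\le\lambda<\frac12$ for every vertex $v$. Then
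\begin{enumerate}
\item $\lambda(Y,Z)\le\frac{\lambda}{1-\lambda}$, and
\item every isometric action of $\pi_1(Y)$ on $Z$ has a fixed point.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix an action, and let $f$ be an equivariant map from the vertices of the universal cover of $Y$ to $Z$. Such maps exist because the action on the cover is free. For the trivial action they are just maps $Y(0)\to Z$. All quantities below are invariant, and we average them over the faces of $Y$. Write $\En=\En(f)$ and $\gamma=\frac{1-2\lambda}{2-2\lambda}\in(0,\frac12]$.

Let $f'(v)$ be the barycenter of the restriction of $f$ to the link of $v$. A random edge in the link of a random vertex is a random edge of $Y$, so
\[\E_{uv}d(f(u),f'(v))^2=\E_v\Var(f|_{Y_v})\le\frac{\En}{2(1-\lambda)}=(1-\gamma)\En .\]
The triangle inequality along $f'(u),f(v),f(u),f'(v)$ gives $\En(f')\le9\En$. Put $a^2=\E_vd(f(v),f'(v))^2$, and let $f_t(v)$ be the point at fraction $t$ of the way from $f(v)$ to $f'(v)$. Applying Fact~\ref{fact:had}(1) at both ends of every edge,
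\begin{align*}
\En(f_t)&\le(1-t)^2\En+2t(1-t)(1-\gamma)\En+9t^2\En-2t(1-t)a^2\\
&\le(1-2\gamma t+9t^2)\En-2t(1-t)a^2 .
\end{align*}
Fix $0<t<\gamma/5$ and let $\gamma_t=(\gamma-5t)(1-t)$. Then
\[\En-\En(f_t)\ \ge\ 2t\bigl((\gamma-5t)\En+(1-t)a^2\bigr)\ \ge\ 4ta\sqrt{\gamma_t\En}.\]
So the step $f\mapsto f_t$ decreases the energy by a fixed factor. If $\En>0$, it moves the map by
\[\|d(f,f_t)\|_2=ta\le\frac{\sqrt{\En}-\sqrt{\En(f_t)}}{2\sqrt{\gamma_t}} ,\]
and if $\En=0$ it does not move it at all. When we iterate the step, these bounds telescope. The iterates thus converge to an equivariant map of energy zero. This map is constant, and its value $z$ is a fixed point with $\E_vd(f(v),z)^2\le\En/(4\gamma_t)$. This proves the second item. For the trivial action, letting $t\to0$ gives $\En\ge4\gamma\Var(f)=2\bigl(1-\frac{\lambda}{1-\lambda}\bigr)\Var(f)$.
\end{proof}

\subsection{Cones}

The following lemma lets us pass from a space to the cone over one of its quotients. It is used in the proofs of both main theorems.

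\begin{lemma}\label{lem:cone}
Let $Q$ be a compact, connected, locally CAT(0) length space with no noncontractible loop shorter than $2\pi$. Suppose that:
\begin{enumerate}
\item The universal cover $M$ of $Q$ is $\Delta$-tame.
\item For all $\theta_1,\dots,\theta_\Delta\in Q$ there is a random choice of lifts $\tilde\theta_i\in M$ such that whenever $d(\theta_i,\theta_j)<\pi$, we have $d(\tilde\theta_i,\tilde\theta_j)=d(\theta_i,\theta_j)$ with probability at least $1-\eta/2$.
\end{enumerate}
Then $\Cone(Q)$ is $(\Delta,\eta)$-tame.
\end{lemma}

The difficulty is at the apex, where we need a spherical version of \eqref{eq:linear}.

\begin{lemma}\label{lem:sphere}
Let $M$ be a proper $\Delta$-tame space and let $L$ have at most $\Delta$ vertices. Let $r_u\ge0$ and $\theta_u\in M$ satisfy $\E_u r_u\cs d(\theta_u,w)\le0$ for all $w\in M$. Then
\[\E_{uv}r_ur_v\cs d(\theta_u,\theta_v)\le\lambda(L)\,\E_ur_u^2 .\]
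\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:cone} assuming Lemma~\ref{lem:sphere}]
By Fact~\ref{fact:cone}, the cone is a Hadamard space. Near a point $(r_0,\theta_0)$ with $r_0>0$, its squared metric is $(1+o(1))\bigl((r-r')^2+r_0^2d(\theta,\theta')^2\bigr)$. Small balls of $Q$ are isometric to balls of $M$, so this point is good in the sense of Lemma~\ref{lem:local}. It remains to consider maps $f(u)=(r_u,\theta_u)$ whose barycenter is the apex. For these,
\[\Var(f)=\E_ur_u^2,\qquad \En(f)=2\E_ur_u^2-2\E_{uv}r_ur_v\cs d(\theta_u,\theta_v).\]
Comparing the apex with the point $(s,w)$ and letting $s\to0$ shows that $\E_ur_u\cs d(\theta_u,w)\le0$ for all $w\in Q$. The covering map is $1$-Lipschitz, so every choice of lifts $\tilde\theta_u$ satisfies the hypothesis of Lemma~\ref{lem:sphere}. For the random lifts, the expectation of $\cs d(\tilde\theta_u,\tilde\theta_v)$ is at least $\cs d(\theta_u,\theta_v)-\eta$. Indeed, both values are $-1$ if $d(\theta_u,\theta_v)\ge\pi$, and otherwise they differ with probability at most $\eta/2$. Averaging the conclusion of Lemma~\ref{lem:sphere} over the lifts gives
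\[\E_{uv}r_ur_v\cs d(\theta_u,\theta_v)\le\lambda(L)\E_ur_u^2+\eta\E_{uv}r_ur_v\le(\lambda(L)+\eta)\E_ur_u^2 .\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sphere}]
We may assume that some $r_u$ is positive. The plan is to shrink $M$ until the points are exactly balanced around a pole $w$, and then to treat latitude and longitude separately.

For $t\in[0,1]$ let $F_t(w)=\E_ur_u\cs(t\,d(\theta_u,w))$. Projecting $w$ to a closed ball that contains all the $\theta_u$ does not decrease $F_t(w)$. This ball is compact, so $\max_wF_t(w)$ exists and is continuous in $t$. It is positive at $t=0$ and nonpositive at $t=1$. Choose $t\in(0,1]$ for which the maximum is $0$, and let $w$ attain it. Put
\[\delta_u=\min\{\pi,t\,d(\theta_u,w)\},\qquad a_u=r_u\cos\delta_u,\qquad b_u=r_u\sin\delta_u,\qquad\omega_{uv}=\angle_w(\theta_u,\theta_v).\]
If $\theta_u=w$ then $b_u=0$, and angles involving $\theta_u$ may be given any value. Since $\E_ua_u=F_t(w)=0$, inequality \eqref{eq:linear} gives
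\begin{equation}\label{eq:lat}
\E_{uv}a_ua_v\le\lambda(L)\E_ua_u^2 .
\end{equation}

Next, move $w$ towards any point $z\neq w$. By Fact~\ref{fact:had}(4) and the maximality of $w$, we have $\E_ub_u\cos\angle_w(\theta_u,z)\le0$. For small $s>0$, let $g_s(u)$ be the point of $[w,\theta_u]$ at distance $sb_u$ from $w$. By Fact~\ref{fact:had}(3),
\[\E_ud(g_s(u),z)^2\ge s^2\E_ub_u^2+d(w,z)^2-2s\,d(w,z)\E_ub_u\cos\angle_w(\theta_u,z)\ge s^2\E_ub_u^2 .\]
Thus $\Var(g_s)=s^2\E_ub_u^2$. The same fact shows that $\En(g_s)/s^2$ tends to $2\E_ub_u^2-2\E_{uv}b_ub_v\cos\omega_{uv}$ as $s\to0$. Since $M$ is $\Delta$-tame,
\begin{equation}\label{eq:long}
\E_{uv}b_ub_v\cos\omega_{uv}\le\lambda(L)\E_ub_u^2 .
\end{equation}

Finally, take $x,y\in\R^2$ of lengths $t\,d(w,\theta_u)$ and $t\,d(w,\theta_v)$, with angle $\omega_{uv}$ between them. By Fact~\ref{fact:had}(3), $|x-y|\le t\,d(\theta_u,\theta_v)\le d(\theta_u,\theta_v)$. The exponential map from the plane to the unit sphere, made constant outside radius $\pi$, is $1$-Lipschitz. Applying it to $x$ and $y$ gives
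\[\cs d(\theta_u,\theta_v)\le\cos\delta_u\cos\delta_v+\sin\delta_u\sin\delta_v\cos\omega_{uv}.\]
Multiply by $r_ur_v$, average, and use \eqref{eq:lat}, \eqref{eq:long} and $a_u^2+b_u^2=r_u^2$.
\end{proof}

\section{Buildings of Large Characteristic}\label{sec:buildings}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:tame}
For all $n,\Delta\ge2$ there is $p_0=p_0(n,\Delta)$ such that $\B_n(K)$ is $\Delta$-tame for every nonarchimedean local field $K$ of residue characteristic $p>p_0$.
\end{theorem}

We deduce it from the case of characteristic zero. That case is an instance of the principle that limits of Hadamard manifolds behave like Euclidean spaces \cite{Gro03,IN05}.

\begin{lemma}\label{lem:C}
The space $T_n(\C)$ is $\Delta$-tame for every $\Delta$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:tame} assuming Lemma~\ref{lem:C}]
For flags $A,B$ in $F^n$, let $\mathrm{pos}(A,B)$ be the array $(\dim(A_i\cap B_j))_{i,j}$. The \emph{profile} of a tuple of flags $A^1,\dots,A^\Delta$ consists of
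\[\bigl(\mathrm{pos}(A^u,A^v)\bigr)_{u,v}\qquad\text{and}\qquad\Bigl\{\bigl(\mathrm{pos}(A^u,B)\bigr)_u\ :\ B\text{ is a flag in }F^n\Bigr\}.\]
There are finitely many possible profiles. Represent flags by invertible matrices. Then the assertion that a given profile occurs over $F$ is a first order sentence in the language of fields. By the Lefschetz principle \cite[Section 2.2]{Mar02}, such a sentence has the same truth value in $\C$ and in $\overline{\F}_p$ for all large $p$. So there is $p_0$ such that for $p>p_0$, every profile that occurs over $\overline{\F}_p$ also occurs over $\C$.

Let $L$ have at most $\Delta$ vertices, and let $f:L\to T_n(F)$ be given by $f(u)=(\alpha^u,A^u)$. By \eqref{eq:T}, the vectors $\alpha^u$ and the first part of the profile determine $\En(f)$. The vectors $\alpha^u$ and the second part determine $\Var(f)$, which is a minimum over all pairs $(\beta,B)$. Hence for $p>p_0$, every map to $T_n(\overline{\F}_p)$ has the same energy and variance as some map to $T_n(\C)$. Thus $T_n(\overline{\F}_p)$ is $\Delta$-tame.

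If $q$ is a power of $p$, then $T_n(\F_q)$ embeds isometrically in $T_n(\overline{\F}_p)$. It is complete and geodesic, so its image is closed and convex. Therefore $T_n(\F_q)$ and its closed balls are $\Delta$-tame. Now apply Fact~\ref{fact:building} and Lemma~\ref{lem:local}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:C}]
Let $P$ be the space of positive definite Hermitian $n\times n$ matrices of determinant one. Give it the metric $d(H,H')=\|\log(H^{-1/2}H'H^{-1/2})\|$, where the norm is the Frobenius norm. This is the symmetric space of $SL_n(\C)$. It is a Hadamard space and a Riemannian manifold, so by Lemma~\ref{lem:local} it is $\Delta$-tame for every $\Delta$. The maps $H\mapsto gHg^*$ with $|\det g|=1$ are isometries, and the geodesics leaving the identity are $t\mapsto e^{tS}$ for traceless Hermitian $S$.

For $a=(\alpha,A)$ let $\Phi(a)=\sum_i\alpha_i(\Pi_{A_i}-\frac inI)$, where $\Pi$ denotes orthogonal projection. By the spectral theorem, $\Phi$ is a bijection from $T_n(\C)$ to the traceless Hermitian matrices. We claim that
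\begin{equation}\label{eq:tits}
\tfrac1t\,d\bigl(e^{t\Phi(a)},e^{t\Phi(b)}\bigr)\ \text{ increases to }\ d(a,b)\ \text{ as }t\to\infty .
\end{equation}
Monotonicity follows from Fact~\ref{fact:had}(1). For the limit, take a matrix $g$ with $|\det g|=1$ whose columns form a basis adapted to both flags. Let $x,y\in\R^n$ be the coordinates of $a,b$ in this basis. Order the columns so that the first $i$ of them span $A_i$, and write $g=UR$ with $U$ unitary and $R$ upper triangular. Then the entries of $x$ are nonincreasing and $\Phi(a)=U\diag(x)U^*$. The matrix $e^{-t\diag(x)/2}Re^{t\diag(x)/2}$ is bounded for $t\ge0$, and its determinant has modulus one. So $e^{t\Phi(a)}$ stays at bounded distance from $ge^{t\diag(x)}g^*$. Likewise, $e^{t\Phi(b)}$ stays at bounded distance from $ge^{t\diag(y)}g^*$. The distance between the last two matrices of this form is $t\|x-y\|=t\,d(a,b)$, which proves \eqref{eq:tits}.

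Now let $f:L\to T_n(\C)$ and put $f_t(u)=e^{t\Phi(f(u))}$. Write the barycenter of $f_t$ as $e^{tS_t}$. Since balls are convex, $\|S_t\|\le\max_u\|\Phi(f(u))\|$. For $0<s\le t$, tameness of $P$ and \eqref{eq:tits} give
\[2(1-\lambda(L))\,\frac{\E_ud(f_s(u),e^{sS_t})^2}{s^2}\le2(1-\lambda(L))\,\frac{\Var(f_t)}{t^2}\le\frac{\En(f_t)}{t^2}\le\En(f).\]
Let $t\to\infty$ along a sequence on which $S_t$ converges, say to $\Phi(b)$. Then let $s\to\infty$. By \eqref{eq:tits} we obtain $2(1-\lambda(L))\E_ud(f(u),b)^2\le\En(f)$.
\end{proof}

We record a consequence that is not used later. It says that the degree of an HDX bounds the characteristic of any infinite matrix group it can come from, regardless of its number of vertices.

\begin{corollary}
Let $Y$ be a $\lambda$-HDX of degree at most $\Delta$ with $\lambda<\frac12$, and let $F$ be a field of characteristic $p>p_0(n,\Delta)$. Then every homomorphism $\pi_1(Y)\to SL_n(F)$ has finite image.
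\end{corollary}

\begin{proof}
The image is finitely generated. If it is infinite, then by Schur's theorem on periodic linear groups it has an element $g$ of infinite order. Since $p>0$, some eigenvalue of $g$ is not a root of unity. By \cite[Lemma 4.1]{Tit72}, the field generated by this eigenvalue and the matrix entries embeds in a local field $K$ in which the eigenvalue has absolute value different from $1$. Then $g$ fixes no point of $\B_n(K)$. This contradicts Theorems~\ref{thm:tame} and~\ref{thm:trickle}.
\end{proof}

\section{No Local Degree Reduction}\label{sec:main}

We can now state and prove the precise form of Theorem~\ref{thm:main}. It holds for every compact quotient of the building, at all scales up to $\sys(X)/\Delta$.

\begin{theorem}\label{thm:precise}
Let $K$ be a nonarchimedean local field of residue characteristic greater than $p_0(n,\Delta)$. Let $X$ be a compact quotient of $\B_n(K)$ by a freely acting discrete group, and let $0<R\le\sys(X)/\Delta$. Let $Y$ be a $\lambda$-HDX of degree at most $\Delta$ with $\lambda<\frac12$, and let $\phi:Y(0)\to X$ be any map. Put $\ell(u,v)=\min\{1,d(\phi(u),\phi(v))/R\}$. Then
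\begin{enumerate}
\item $\displaystyle\E_{u,v}\ell(u,v)^2\le\frac{5}{1-2\lambda}\E_{uv}\ell(u,v)^2$.
\item If the preimage of every ball of radius $R$ has measure at most $\frac12$, then $\displaystyle\E_{uv}\cos\bigl(\pi\ell(u,v)\bigr)\le\frac{\lambda}{1-\lambda}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Q$ be $X$ with its metric multiplied by $\pi/R$. Its noncontractible loops have length at least $\pi\Delta\ge2\pi$, and its universal cover is $\Delta$-tame by Theorem~\ref{thm:tame}. We check the second hypothesis of Lemma~\ref{lem:cone} with $\eta=0$.

Given $\theta_1,\dots,\theta_\Delta\in Q$, join $i$ and $j$ if $d(\theta_i,\theta_j)<\pi$. Choose a spanning tree in each component of this graph, and lift the points so that the distances along tree edges are preserved. Suppose that $d(\theta_i,\theta_j)<\pi$. Then $d(\tilde\theta_i,\tilde\theta_j)<\pi(\Delta-1)$. Some lift of $\theta_j$ lies at distance exactly $d(\theta_i,\theta_j)$ from $\tilde\theta_i$. That lift is at distance less than $\pi\Delta$ from $\tilde\theta_j$, so it equals $\tilde\theta_j$, as required.

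Thus $Z=\Cone(Q)$ is $\Delta$-tame. The vertex links of $Y$ have at most $\Delta$ vertices, so $\lambda(Y_v,Z)\le\lambda$ for all $v$. Apply Theorem~\ref{thm:trickle} to the map $f(u)=(1,\phi(u))$ to get
\begin{equation}\label{eq:final}
\En(f)\ge2\Bigl(1-\frac{\lambda}{1-\lambda}\Bigr)\Var(f)\ge2(1-2\lambda)\Var(f).
\end{equation}
The distance $d(f(u),f(v))=2\sin(\pi\ell(u,v)/2)$ lies between $2\ell(u,v)$ and $\pi\ell(u,v)$. Also, $\E_{u,v}d(f(u),f(v))^2\le4\Var(f)$. The first item follows, since $\pi^2/2<5$.

Under the hypothesis of the second item, $\E_u\cs d_Q(\phi(u),w)\le\frac12-\frac12=0$ for every $w\in Q$. Hence the apex is the barycenter of $f$, and $\Var(f)=1$. Since $\En(f)=2-2\E_{uv}\cos(\pi\ell(u,v))$, the first inequality of \eqref{eq:final} is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n=k+\lceil1/\eps\rceil$ and let $p>p_0(n,\Delta)$ be a large prime. Take the $k$-skeleta of the sufficiently large complexes $X$ of Theorem~\ref{thm:LSV}. As explained after that theorem, they are two sided $\eps$-HDXs of bounded degree. Their underlying graphs are expanders, so their diameter is $O(\log|X(0)|)$.

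Set $R=c_0\log|X(0)|$. We take the constant $c_0$ so small that $R\le\sys(X)/\Delta$ and every ball of radius $R$ contains at most $\sqrt{|X(0)|}$ vertices. By the diameter bound and Fact~\ref{fact:building}, $R\,\ell(u,v)$ is within a constant factor of $\dist_X(\phi(u),\phi(v))$. So the first item of Theorem~\ref{thm:precise} gives the first item of Theorem~\ref{thm:main}.

If $\phi$ is spread, the second item of Theorem~\ref{thm:precise} applies. Let $\tau\in(0,1)$, and let $\rho$ be the fraction of edges with $\ell(u,v)\le\tau$. Then $\rho\cos(\pi\tau)-(1-\rho)\le\frac\lambda{1-\lambda}$, that is,
\[\rho\le\frac1{(1-\lambda)(1+\cos\pi\tau)} .\]
If $\tau$ is small in terms of $\delta$, this is at most $\frac1{2-2\lambda}+\delta$. All other edges are sent to pairs at distance $\Omega(\tau\log|X(0)|)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Apply the operation to the family of Theorem~\ref{thm:main}. The constants $r,K$ of Definition~\ref{def:local} are bounded along the family, and the vertex measure of $X$ is uniform. So $\phi$ is spread once $|X(0)|\ge4K^2$. Some edge is then sent to a pair at distance $\Omega(\log|X(0)|)$, which exceeds $r$ for large $X$. This proves the first item.

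If the second item fails, there is $\Delta$ such that the operation exists for every $D>\Delta$. Starting from an input of degree $D$, we reach degree at most $\Delta$ by composing at most $D$ of these operations. The composition is local, which contradicts the first item with $\eps=\lambda$.
\end{proof}

\section{A Linear Bound via Random Local Lifts}\label{sec:lifts}

In this section we prove Theorem~\ref{thm:linear}. We need complexes whose links are expanders, but in which every set of up to a constant fraction of the link spans almost a forest.

\begin{lemma}\label{lem:lifts}
For all $\eps,\beta\in(0,1)$ there are $d,m\ge2$ and $\gamma>0$ such that the following holds for all large $N$. There is a connected $2$-dimensional complex $X$, with connected finite covers of unbounded size, in which every vertex link $G$ satisfies:
\begin{enumerate}
\item $G$ has $mN$ vertices, maximum degree at most $d$, and girth at least $6$.
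\item $\lambda(G)\le\eps$.
\item Every set of $s$ vertices of $G$, where $1\le s\le\gamma N$, spans at most $(1+\beta)(s-1)$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:linear} assuming Lemma~\ref{lem:lifts}]
Assume that $\eps<1$, and choose $\beta>0$ with $\lambda+8\beta<\frac12$. Apply Lemma~\ref{lem:lifts} with $\eps/2$ and $N=\lfloor D/m\rfloor$. By trickling down, $\lambda(X)\le\eps$ as well. Put $\Delta=\lfloor\gamma N/(4d^3)\rfloor$. Then $\Delta\ge cD$ for a constant $c>0$ that does not depend on $D$.

Let $G$ be a link, regarded as a metric graph with edges of length $\pi/3$. We claim that $\Cone(G)$ is $(\Delta,8\beta)$-tame, and verify the hypotheses of Lemma~\ref{lem:cone}. Noncontractible loops in $G$ have length at least $2\pi$. The universal cover of $G$ is a tree. Small balls in it are finite stars, which are closed convex subsets of $T_2(\C)$. So the tree is $\Delta$-tame by Lemmas~\ref{lem:C} and~\ref{lem:local}.

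Given $\theta_1,\dots,\theta_\Delta\in G$, pick for each $i$ an edge that contains $\theta_i$. Let $H$ be the subgraph induced on the vertices within three steps of an endpoint of one of these edges. It has at most $4d^3\Delta\le\gamma N$ vertices. By the third item of Lemma~\ref{lem:lifts} and by Lemma~\ref{lem:edmonds}, there is a random spanning forest of $H$ that contains each edge with probability $1/(1+\beta)\ge1-\beta$. Lift each tree of this forest to the universal cover. This determines lifts of the $\theta_i$ that lie in the forest, and we lift the others arbitrarily. A geodesic of length less than $\pi$ from $\theta_i$ to $\theta_j$ lies in at most four edges of $H$. With probability at least $1-4\beta$ all of them are in the forest, and then $d(\tilde\theta_i,\tilde\theta_j)=d(\theta_i,\theta_j)$. This proves the claim.

Make every triangle of $X$ equilateral. Since the links have girth at least $6$, the universal cover $Z$ of $X$ is a Hadamard space \cite[Chapter II.5]{BH99}. Every point of $Z$ has a neighborhood isometric to a closed ball in the cone over a link. By Lemma~\ref{lem:local}, $Z$ is $(\Delta,8\beta)$-tame.

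Let $Y$ be a $\lambda$-HDX of degree at most $\Delta$. Then $\lambda(Y_v,Z)\le\lambda+8\beta<\frac12$ for every vertex $v$. A continuous map $Y\to X$ makes $\pi_1(Y)$ act on $Z$ through $\pi_1(X)$, and this action has a fixed point by Theorem~\ref{thm:trickle}. As $\pi_1(X)$ acts freely, the homomorphism $\pi_1(Y)\to\pi_1(X)$ is trivial.

For the last assertion, let $Y$ be the output of the operation on $X$. Any nontrivial connected finite cover of $X$ is also a valid input. Its pullback to $Y$ is a disjoint union of copies of $Y$, so the output on this cover is disconnected, and is not an HDX.
\end{proof}

\subsection{Proving Lemma~\ref{lem:lifts}}

Let $X_0$ be a complex from Theorem~\ref{thm:LSV} with $n=3$, where the prime $p$ is large in terms of $\eps$. Its links are bipartite and $d$-regular with $d=p+1$. They have $m\le2d^2$ vertices, and their second adjacency eigenvalue is $\sqrt p$. Two vertices that complete the same edge to a triangle are not adjacent, because this holds in the building and the injectivity radius is at least $2$.

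\begin{construction}[$N$-fold local lift]
For every triangle $\tau$ of $X_0$ and every $v\in\tau$, choose an independent uniform permutation $\sigma_{\tau,v}$ of $\Z/N$. The complex $\widehat X$ has vertex set $X_0(0)\times\Z/N$. For every triangle $\tau=\{u,v,w\}$ of $X_0$, it contains the triangles $\{(u,a),(v,b),(w,c)\}$ with
\[\sigma_{\tau,u}(a)+\sigma_{\tau,v}(b)+\sigma_{\tau,w}(c)=0 .\]
\end{construction}

For $N=2$ this is the random local lift of \cite{BDM24}. Every pair of vertices above an edge of $X_0$ lies in exactly $d$ triangles. The link of $(v,a)$ is a uniformly random $N$-lift of the link of $v$. That is, each edge is replaced by an independent uniform perfect matching.

We keep $X_0$ and $\beta$ fixed and let $N\to\infty$. There are $O(N)$ links, so a property that fails with probability $O(N^{-2})$ in one link holds in all links with high probability.

\paragraph{Small sets are sparse.}
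Fix a link $G$ of $\widehat X$. Any $j$ given edges on $s\le N/2$ vertices are all present with probability at most $(2/N)^j$. So for $j\ge s$, the expected number of subgraphs with $s$ vertices and $j$ edges is at most
\begin{equation}\label{eq:moment}
\Bigl(\frac{3mN}{s}\Bigr)^{s}\Bigl(\frac{3s}{2}\Bigr)^{j}\Bigl(\frac2N\Bigr)^{j}=(9m)^s\Bigl(\frac{3s}N\Bigr)^{j-s}.
\end{equation}
For $0<b\le2$ let $K_b=(9m)^{2/b}$ and $\gamma_b=1/(6K_b)$. Take $j-s=x_s=\max\{2,\lceil bs/2\rceil\}$. For $s\le\gamma_bN$, the bound \eqref{eq:moment} is at most
\[(3K_bs/N)^{x_s}\le(3K_bs/N)^2\,2^{2-x_s},\]
and the sum of these over $s$ is $O(N^{-2})$. Hence, with high probability, in every link
\begin{equation}\label{eq:sparse}
\text{every set of $s\le\gamma_bN$ vertices spans at most $s+\max\{1,bs/2\}$ edges.}
\end{equation}
We use this for $b=\beta$ and for $b=2$. Note that $\gamma_2=1/(54m)$.

\paragraph{The links expand.}
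Let $A$ be the adjacency matrix of $G$, and let $\bar A$ be its expectation. The second eigenvalue of $\bar A$ is $\sqrt p$. We apply Lemma~\ref{lem:BL} to $A-\bar A$ with $\alpha=d^{3/4}$. Let $S,T$ be disjoint, with $s=|S|\ge|T|=t\ge1$, and let $e(S,T)$ be the number of edges between them. We need $|e(S,T)-\E e(S,T)|\le\alpha\sqrt{st}$. There are three cases.
\begin{itemize}
\item Suppose that $t\le s/\sqrt d$. Both quantities lie in $[0,dt]$, and $dt\le\alpha\sqrt{st}$.
\item Suppose that $t>s/\sqrt d$ and $2s\le\gamma_2N$. Then $e(S,T)\le4s$ by \eqref{eq:sparse}, and $\E e(S,T)\le st/N\le s$. On the other hand $\alpha\sqrt{st}\ge s\sqrt d\ge4s$.
\item Suppose that $2s>\gamma_2N$. Split $T$ between the two sides of the bipartite graph $G$. The number of edges from either part to $S$ is a sum of independent hypergeometric variables, with at most $dt$ draws in total. By Hoeffding's inequality, which also holds for sampling without replacement \cite{Hoe63}, the required bound fails with probability at most $4\exp(-\alpha^2s/(2d))=4\exp(-s\sqrt d/2)$. The number of pairs $S,T$ with this value of $s$ is at most $(3mN/s)^{2s}\le(324m^2)^{2s}=d^{O(s)}$. For large $d$, the total failure probability is $e^{-\Omega(N)}$.
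\end{itemize}
Thus, with high probability, every link of $\widehat X$ has second adjacency eigenvalue $O(d^{3/4}\log d)$, with an absolute implied constant.

\paragraph{Removing short cycles.}
Let $g=\lceil4/\beta\rceil+2\ge6$, and call a cycle \emph{short} if its length is less than $g$. A triangle is \emph{bad at} its vertex $x$ if the opposite edge lies on a short cycle in the link of $x$. We show that, with high probability, every edge $\{x,y\}$ lies in at most $10$ bad triangles.

Suppose that five triangles through $\{x,y\}$ are bad at $x$. The union of the corresponding short cycles is a subgraph of the link of $x$ with $s\le5g$ vertices. All its degrees are at least $2$, and $y$ has degree at least $5$, so it has at least $s+2$ edges. By \eqref{eq:moment}, with high probability no link has such a subgraph. The same argument applies to $y$.

Now consider the third vertex. For each of the $d$ vertices $w$ that complete the projection of $\{x,y\}$ to a triangle of $X_0$, exactly one triangle through $\{x,y\}$ has a vertex $(w,c)$ above $w$. Summing over $c$ and over the possible cycles, this triangle is bad at $(w,c)$ with probability at most
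\[N\sum_{j<g}(mN)^{j-2}(2/N)^j=O(1/N).\]
This event depends only on the permutations attached to the triangles that contain $w$. The $d$ vertices $w$ are pairwise nonadjacent, so the $d$ events are independent. Three of them occur together with probability $O(N^{-3})$, and there are $O(N^2)$ edges. Altogether, with high probability each edge lies in at most $4+4+2=10$ bad triangles.

\subsection{Concluding Lemma~\ref{lem:lifts}}

Fix an outcome with all the properties above, and let $X$ be $\widehat X$ with its bad triangles deleted. Every edge remains in at least $d-10>0$ triangles. Each link keeps its $mN$ vertices and now has girth at least $g$. This gives the first item.

Each link loses a subgraph of maximum degree at most $10$, whose Laplacian has norm at most $20$. So the second smallest eigenvalue of the Laplacian of the remaining graph $G$ is at least $d-O(d^{3/4}\log d)$. All degrees are at most $d$, and hence $\lambda(G)=O(d^{-1/4}\log d)\le\eps$.

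For the third item, take $\gamma=\gamma_\beta$. A set of $s\le\gamma N$ vertices that spans a forest has at most $s-1$ edges. Otherwise $s\ge g$, so $\beta s/2\ge2+\beta$. Then \eqref{eq:sparse} bounds the number of edges by $s+\beta s/2\le(1+\beta)(s-1)$.

Finally, all pairs of vertices above an edge of $X_0$ are adjacent in $X$. So $X$ is connected, and the projection $X\to X_0$ has a section over the underlying graph of $X_0$. The projection is therefore surjective on fundamental groups. The group $\pi_1(X_0)$ is infinite, finitely generated and linear, so by Malcev's theorem it has subgroups of arbitrarily large finite index. Their preimages in $\pi_1(X)$ give the required covers. \qed

\end{document}
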